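\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\To}{\rightrightarrows}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily The sum theorem for maximally monotone operators\\
fails in every non-normable Fr\'echet space}
\author{Claude}
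\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
By Rockafellar's theorem, two maximally monotone operators on a reflexive
Banach space have a maximally monotone sum if the domain of the first meets
the interior of the domain of the second. The statement makes sense in every
locally convex space, and the recent counterexamples to it come from
nonreflexive Banach spaces.

We show that it fails in every non-normable Fr\'echet space, reflexive or not,
and in the usual spaces of test functions and distributions. Among reflexive
spaces with an $\NN^\NN$-base, it holds exactly in the Banach spaces. The
counterexamples come from a maximally monotone operator on $\RR^\NN$ whose
graph is countable and whose domain has closure
$\ZZ\times\RR\times\RR\times\cdots$. We also prove that the statement is true
in every barrelled bornological space when the first operator is a linear
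relation.
\end{abstract}

\section{Introduction}

Let $X$ be a real Hausdorff locally convex space with continuous dual $X^*$ and
pairing $\scal{\cdot}{\cdot}$. For $p=(x,x^*)$ and $r=(y,y^*)$ in
$X\times X^*$, put
\[
q(p)=\scal{x}{x^*},\qquad [p,r]=\scal{x}{y^*}+\scal{y}{x^*},
\]
so that $q(p-r)=q(p)-[p,r]+q(r)$ and $[p,p]=2q(p)$. A set
$M\subseteq X\times X^*$ is \emph{monotone} if $q(m-m')\geq0$ for all
$m,m'\in M$, and \emph{strictly monotone} if the inequality is strict whenever
$m\neq m'$. A point $p$ is \emph{monotonically related} to $M$ if
$q(p-m)\geq0$ for all $m\in M$. A monotone set is \emph{maximally monotone} if
it contains every point monotonically related to it. We use these terms for a
set-valued operator $A\colon X\To X^*$ when they apply to its graph $\gra A$.
The \emph{domain} $\dom A$ is the projection of $\gra A$ to $X$, and $A$ is a
\emph{linear relation} if $\gra A$ is a vector subspace. The interior, closure
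and convex hull of a set $C$ are $\inte C$, $\overline C$ and $\conv C$, and
$N_C$ is the normal cone operator of $C$. We write $\NN=\{1,2,\ldots\}$.

Our terminology for locally convex spaces is that of \cite{Kothe,MV}. Thus $X$
is \emph{barrelled} if every closed, absolutely convex, absorbing set is a
neighbourhood of $0$, and \emph{bornological} if every absolutely convex set
that absorbs all bounded sets is a neighbourhood of $0$. Fr\'echet spaces have
both properties. Reflexive spaces are barrelled and sequentially complete. An
\emph{$\NN^\NN$-base} is a base $(U_\alpha)_{\alpha\in\NN^\NN}$ of
neighbourhoods of $0$ such that $U_\beta\subseteq U_\alpha$ whenever
$\alpha\leq\beta$ coordinatewise. Metrizable spaces, their strong duals, and
the spaces of distribution theory have such bases (see
Example~\ref{ex:spaces}). Finally, $\omega=\RR^\NN$ is the space of all real
sequences with the product topology, and $\varphi$ is the space of finitely
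supported sequences with its finest locally convex topology. These two spaces
are complete, nuclear and reflexive, and each is the dual of the other.

We say that \emph{the sum theorem holds in $X$} if the pointwise sum $A+B$ is
maximally monotone for all maximally monotone $A,B\colon X\To X^*$ that satisfy
\begin{equation}\label{e:CQ}
\dom A\cap\inte\dom B\neq\varnothing.
\end{equation}
Rockafellar \cite{Rock} proved in 1970 that it holds in reflexive Banach
spaces. In general Banach spaces it was later established under additional
assumptions on the operators; see \cite{Simons,VV,Voisei08}. In particular,
Yao \cite{Yao} treated a linear relation $A$ and a subdifferential $B$, and
Borwein and Yao \cite{BY} removed the restriction on $B$. Voisei
\cite{VoiseiEq,VoiseiLoc} studied the problem in locally convex spaces. In
2026, Yang \cite{Yang} found counterexamples in $c_0$, in $\ell^1$, and in all
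Banach spaces having one of these as a subspace or a quotient. Bo\c{t}
\cite{Bot} simplified the construction.

These examples do not tell us how far the reflexive theorem extends beyond
normed spaces. For instance, they give no information on $\omega$, on
$C^\infty(\Omega)$, or on the Schwartz space. We know of no earlier result
that decides the sum theorem in any of these spaces. We prove that it fails in
every non-normable Fr\'echet space, even when $B$ is a continuous linear
operator of rank one. For a reflexive space with an $\NN^\NN$-base, we obtain
a complete answer: the sum theorem holds if and only if the space is normable.
The theorem of Borwein and Yao behaves differently, since it extends to all
barrelled bornological spaces.

Section~\ref{s:aux} contains the known facts and the lemmas that we need.
Section~\ref{s:main} gives the counterexamples (Theorems~\ref{t:omega} and
\ref{t:fail}), the characterization (Corollary~\ref{c:char}), and the result
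for linear relations (Theorem~\ref{t:linear}).

\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Eidelheit]\label{f:Eid}
\emph{(See \cite{Eid} or \cite[\S26]{MV}.)}
Every non-normable Fr\'echet space has a quotient isomorphic to $\omega$.
\end{fact}

\begin{fact}[Saxon]\label{f:Saxon}
\emph{(See \cite{Saxon}.)}
If a barrelled space is the union of an increasing sequence of closed
absolutely convex sets with empty interior, then it has a subspace isomorphic
to $\varphi$.
\end{fact}

We recall how the next fact follows from Saxon's theorem.

\begin{fact}[Cascales, K\k{a}kol and Saxon]\label{f:CKS}
\emph{(See \cite{CKS}.)}
A barrelled space with an $\NN^\NN$-base is metrizable or has a closed subspace
isomorphic to $\varphi$.
\end{fact}

\begin{proof}
We may take the sets $U_\alpha$ closed and absolutely convex. Let
$D_{\alpha,k}$ be the intersection of all $U_\beta$ such that $\beta$ agrees
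with $\alpha$ in the first $k$ places. There are only countably many such sets,
and $D_{\alpha,k}\subseteq D_{\alpha,k+1}\subseteq U_\alpha$. Moreover,
$X=\bigcup_k kD_{\alpha,k}$ for every $\alpha$. Otherwise there are $x\in X$
and sequences $\beta_k$, agreeing with $\alpha$ in the first $k$ places, such
that $x\notin kU_{\beta_k}$ for all $k$. Then $\beta=\sup_k\beta_k$ belongs to
$\NN^\NN$, and $U_\beta$ does not absorb $x$, which is impossible.

If for every $\alpha$ some $D_{\alpha,k}$ has interior points, then $X$ has a
countable base at $0$. If not, Fact~\ref{f:Saxon} gives a copy of $\varphi$,
which is closed because it is complete.
\end{proof}

\begin{fact}[Hahn--Banach]\label{f:HB}
Let $g\colon X\to[-\infty,+\infty]$ be convex and bounded above on a
neighbourhood of $0$. Let $\ell$ be a linear functional on a subspace $Y$, with
$\ell\leq g$ on $Y$. Then $\ell$ has an extension $y^*\in X^*$ with $y^*\leq g$
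on $X$. In particular, some $y^*\in X^*$ satisfies $y^*\leq g$ whenever
$g(0)\geq0$.
\end{fact}

The following two operations were used for Banach spaces in \cite{Yang}.

\begin{lemma}\label{l:transfer}
Let $Y$ be a Hausdorff locally convex space, and let $T\colon Y\To Y^*$ be
maximally monotone.
\begin{enumerate}
\item[\rm(i)] If $Y$ is a closed subspace of $X$, then
$\{(y,x^*)\in Y\times X^*\mid x^*|_Y\in Ty\}$ is the graph of a maximally
monotone operator on $X$ with domain $\dom T$.
\item[\rm(ii)] If $Q\colon X\to Y$ is a continuous open linear surjection, then
$\{(x,y^*\circ Q)\mid y^*\in T(Qx)\}$ is the graph of a maximally monotone
operator on $X$ with domain $Q^{-1}(\dom T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets are nonempty and monotone, and they have the stated domains. In (i)
this uses the fact that every element of $Y^*$ extends to $X$. Let $(z,z^*)$ be
monotonically related to the set in question.

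In (i), the set is invariant under addition of $(0,u^*)$ for every $u^*$ that
vanishes on $Y$. Hence all such $u^*$ vanish at $z$, and $z\in Y$. Then
$(z,z^*|_Y)$ is monotonically related to $\gra T$, so it lies in $\gra T$.

In (ii), the set is invariant under addition of $\ker Q\times\{0\}$. Hence
$z^*$ vanishes on $\ker Q$, and $z^*=v^*\circ Q$ with $v^*\in Y^*$. Then
$(Qz,v^*)$ is monotonically related to $\gra T$, so it lies in $\gra T$.
\end{proof}

Put $E_n=\RR^n\times\RR^n$, with the usual pairing and any norm. The next lemma
is the finite-dimensional ingredient of the counterexample. The set $M$ in it
need not be closed.

\begin{lemma}\label{l:sep}
Let $M\subseteq E_n$ be nonempty, countable and strictly monotone. There is a
function $h\colon M\to[0,+\infty[$ such that
\[
\mu(k,\eta)=\inf_{m\in M}\big(q(k-m)+\eta h(m)\big)
\]
is finite and continuous on $E_n\times\left]0,+\infty\right[$ and has the
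following property. For every $r\in E_n\setminus M$ and every $\xi\in\RR$,
there are $k\in E_n$ and $\eta>0$ with
\begin{equation}\label{e:sep}
q(k-r)+\eta\xi<\mu(k,\eta).
\end{equation}
\end{lemma}

\begin{proof}
List the points of $M$ without repetition as $m_1,m_2,\ldots$, and set
\[
c_j=1+\|m_j\|+|q(m_j)|,\qquad h(m_j)=jc_j.
\]
For fixed $k$, the ratios $|q(k-m_j)|/c_j$ are bounded. Thus only finitely many
terms in the infimum are negative, and $\mu$ is finite. The function
$\mu(k,\eta)-q(k)$ is an infimum of affine functions of $(k,\eta)$. It is
therefore concave, and hence continuous.

Fix $r\notin M$ and $\xi\in\RR$. We claim that $(r,q(r),\xi)$ is not in the
closure of
\[
D=\conv\{(m,q(m),h(m))\mid m\in M\}+\big(\{0\}\times[0,+\infty[^2\big).
\]
Otherwise there are finitely supported probability vectors
$(\lambda^{i}_j)_j$, $i\in\NN$, with
\[
\sum_j\lambda^i_jm_j\to r,\qquad
\limsup_i\sum_j\lambda^i_jq(m_j)\leq q(r),\qquad
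\sum_j\lambda^i_j\,jc_j\leq\xi+1.
\]
Pass to a subsequence such that $\lambda^i_j\to\lambda_j$ for each $j$. Since
$\sum_{j>N}\lambda_j^ic_j\leq(\xi+1)/N$ for all $i$ and $N$, we obtain
\[
\sum_j\lambda_j=1,\qquad\sum_j\lambda_jm_j=r,\qquad
\sum_j\lambda_jq(m_j)\leq q(r),
\]
with absolutely convergent series. Consequently
\[
\sum_{j,l}\lambda_j\lambda_l\,q(m_j-m_l)=2\sum_j\lambda_jq(m_j)-2q(r)\leq0.
\]
By strict monotonicity only one $\lambda_j$ is nonzero. Hence $r\in M$, a
contradiction.

Every linear functional on $E_n$ has the form $-[k,\cdot]$. Strict separation
now gives $k\in E_n$ and $\theta,\eta\geq0$ such that
\[
-[k,r]+\theta q(r)+\eta\xi
<\inf_{m\in M}\big(-[k,m]+\theta q(m)+\eta h(m)\big).
\]
As $q+h\geq0$ on $M$, this remains true when $\theta$ and $\eta$ are increased
by the same small amount. We may therefore assume that both are positive and,
after rescaling $(k,\theta,\eta)$, that $\theta=1$. Adding $q(k)$ to both sides
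gives \eqref{e:sep}.
\end{proof}

The last three lemmas are needed only for Theorem~\ref{t:linear}. For a
monotone operator $B$, put
\[
C_B=\conv\{(r,\tau)\in X\times X^*\times\RR\mid r\in\gra B,\ \tau\geq q(r)\}.
\]
Taking convex combinations in the definition of monotonicity, we get
\begin{equation}\label{e:CB}
[r,r']\leq\tau+\tau'\quad\text{and}\quad q(r)\leq\tau
\qquad\text{for all }(r,\tau),(r',\tau')\in C_B.
\end{equation}
The function $f$ in the next proof comes from the local boundedness argument of
Borwein and Fitzpatrick \cite{BF}.

\begin{lemma}\label{l:nbhd}
Let $X$ be barrelled and bornological, and let $B\colon X\To X^*$ be monotone,
with $(0,0)\in\gra B$ and $0\in\inte\dom B$. For each $z\in X$ there are
$\gamma>0$ and an open convex neighbourhood $V$ of $0$ such that every $w\in V$
admits $w^*\in X^*$ with
\begin{equation}\label{e:nbhd}
(w,w^*,1)\in C_B,\qquad|\scal{w}{w^*}|\leq3,\qquad|\scal{z}{w^*}|\leq\gamma.
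\end{equation}
\end{lemma}

\begin{proof}
We first show that the convex set
$W=\{w\mid(w,w^*,1)\in C_B\text{ for some }w^*\}$ is a neighbourhood of $0$.
Let $K$ be bounded and absolutely convex, and define
\[
f(x)=\sup\{\scal{x-y}{y^*}\mid y\in K,\ y^*\in By\}.
\]
Then $f$ is convex, lower semicontinuous and nonnegative, and $f(0)=0$. If
$x^*\in Bx$, then $f(x)\leq\sup_{y\in K}\scal{x-y}{x^*}<+\infty$. Hence
$U=\{x\mid f(x)\leq1,\ f(-x)\leq1\}$ is closed, absolutely convex and
absorbing, so it is a neighbourhood of $0$. Choose $\delta\in\left]0,1\right]$
with $\delta K\subseteq\frac12U\cap\dom B$. For $y\in\delta K$ and $y^*\in By$
we have $\scal{y}{y^*}\leq f(2y)\leq1$. Thus $\delta K\subseteq W$. Since $X$
is bornological, $W\cap(-W)$ is a neighbourhood of $0$.

Choose $\rho>0$ and $z^*_\pm$ with $(\pm\rho z,z^*_\pm,1)\in C_B$. Let
$V\subseteq W$ be an open absolutely convex neighbourhood of $0$ on which
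$|z^*_\pm|\leq1$. Given $w\in V$, take $(w,w^*,1)$ and $(-w,v^*,1)$ in $C_B$.
By \eqref{e:CB},
\[
\scal{w}{w^*}\leq1,\quad-\scal{w}{v^*}\leq1,\quad
\scal{w}{v^*}-\scal{w}{w^*}\leq2,\quad
\scal{w}{z^*_\pm}\pm\rho\scal{z}{w^*}\leq2.
\]
These inequalities give \eqref{e:nbhd} with $\gamma=3/\rho$.
\end{proof}

Next comes a version of Minty's theorem on a line. We separate a convex set
from a parabola, in the manner of Simons and Z\u{a}linescu \cite{SZ}.

\begin{lemma}\label{l:line}
In the setting of Lemma~\ref{l:nbhd}, assume that $B$ is maximally monotone.
For all $a\in X$ and $\eta>0$, there are $t\in[0,1]$ and $y^*\in B(ta)$ with
$t+\eta\scal{a}{y^*}=1$.
\end{lemma}

\begin{proof}
If $a=0$, take $t=1$ and $y^*=0$. Suppose that $a\neq0$. Let $s\in\RR$ and
$(sa,x^*,\tau)\in C_B$, and write $u=\scal{a}{x^*}$. By \eqref{e:CB},
$\tau\geq su$, and so
\[
\eta\tau-s+\tfrac14(1+s-\eta u)^2\geq\tfrac14(s+\eta u-1)^2\geq0.
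\]
The points $(1+s-\eta u,\ \eta\tau-s)$ obtained in this way form a nonempty
convex set that lies on or above the parabola $\theta\mapsto-\theta^2/4$. By
separation, this set lies on or above one of the tangent lines
$\theta\mapsto t^2-t\theta$. With $\beta=(1-t)/\eta$, this says that
\begin{equation}\label{e:tangent}
\tau-t\scal{a}{x^*}+t\beta\geq s\beta
\qquad\text{whenever }(sa,x^*,\tau)\in C_B.
\end{equation}
The function
\[
g(x)=\inf\{\tau-t\scal{a}{x^*}+t\beta\mid(x,x^*,\tau)\in C_B\}
\]
is convex. It is bounded above near $0$ by Lemma~\ref{l:nbhd} with $z=a$, and
$g(sa)\geq s\beta$ by \eqref{e:tangent}. Fact~\ref{f:HB} yields $y^*\leq g$
with $\scal{a}{y^*}=\beta$. It follows that $\scal{x-ta}{x^*-y^*}\geq0$ for all
$(x,x^*)\in\gra B$, so $y^*\in B(ta)$. Finally, $t\beta\geq0$ because
$(0,0)\in\gra B$. Together with $t+\eta\beta=1$, this gives $t\in[0,1]$.
\end{proof}

In Banach spaces, the following lemma is a consequence of
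\cite[Theorem~46.1]{Simons}.

\begin{lemma}\label{l:approx}
Let $A\colon X\To X^*$ be a maximally monotone linear relation, and let
$z\in\overline{\dom A}$. For every open convex neighbourhood $V$ of $0$ and
every $\varepsilon>0$, there is $(a,a^*)\in\gra A$ with $a-z\in V$ and
$\scal{a-z}{a^*}<\varepsilon$.
\end{lemma}

\begin{proof}
On the subspace $\gra A$, the quadratic form $q$ is nonnegative and hence
convex. Therefore
\[
g(x)=\inf\{\scal{a-z}{a^*}-\varepsilon\mid(a,a^*)\in\gra A,\ a-z\in x+V\}
\]
is convex. It is bounded above near $0$ because the open set $z+V$ meets
$\dom A$. If the assertion fails, then $g(0)\geq0$, and Fact~\ref{f:HB} gives
$y^*\leq g$. Evaluating at $x=a-z$, we find that
$\scal{a-z}{a^*-y^*}\geq\varepsilon$ for all $(a,a^*)\in\gra A$. By maximality
$(z,y^*)\in\gra A$, and this point gives $0\geq\varepsilon$, which is absurd.
\end{proof}

\section{Main Results}\label{s:main}

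\begin{theorem}\label{t:omega}
There is a maximally monotone operator $A\colon\omega\To\varphi$ whose graph is
countable and strictly monotone, and for which
\[
\{x_1\mid x\in\dom A\}=\ZZ,\qquad
\overline{\dom A}=\{x\in\omega\mid x_1\in\ZZ\}.
\]
\end{theorem}

\begin{proof}
Call $M\subseteq E_n$ \emph{admissible} if it is nonempty, countable and
strictly monotone, and $x_1\in\ZZ$ for every $(x,y)\in M$. For
$r=(x,y)\in E_n$ and $\alpha,\xi,\zeta\in\RR$, put
\[
r_{\alpha,\xi,\zeta}=\big((x,\alpha,\xi,\zeta),\,(y,0,0,0)\big)\in E_{n+3}.
\]
We call these points the \emph{lifts} of $r$. If $\widehat r$ and $\widehat s$
are lifts of $r$ and $s$, then $q(\widehat r-\widehat s)=q(r-s)$.

\medskip\noindent\emph{Step 1.}
We claim that for every admissible $M\subseteq E_n$ there is an admissible
$M'\subseteq E_{n+3}$ with the following properties:
\begin{enumerate}
\item[(a)] every $m\in M$ has a lift $\widehat m\in M'$;
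\item[(b)] if $r\in E_n\setminus M$, then no lift of $r$ is monotonically
related to $M'$;
\item[(c)] every vector in $\ZZ\times\QQ^{n-1}$ equals $(x_1,\ldots,x_n)$ for
some $(x,y)\in M'$.
\end{enumerate}

Take $h$ and $\mu$ from Lemma~\ref{l:sep}. For $m=(x,y)\in M$, set
\[
\widehat m=m_{y_1,\,h(m),\,0}.
\]
Let $\Pi$ be the countable set of all $\pi=(k,\eta,\delta,\sigma)$, where
$k=(u,v)\in\QQ^n\times\QQ^n$, the numbers $\eta$ and $\delta$ are positive
rationals, and $\sigma\in u_1+\ZZ$. Write $e_1$ for the first unit vector of
$\RR^n$. For $\pi\in\Pi$ and $\varepsilon>0$, define a point of $E_{n+3}$ by
\[
T(\pi,\varepsilon)=\left(\Big(u-\sigma e_1,\ v_1,\
\frac{\mu(k,\eta)-2\delta}{\eta},\ -\frac{\delta}{\varepsilon}\Big),\
\big(v,\ \sigma,\ -\eta,\ \varepsilon\big)\right).
\]
Its first coordinate $u_1-\sigma$ is an integer.

Let $r=(x,y)\in E_n$. The first $n$ coordinates contribute
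$q(k-r)-\sigma(v_1-y_1)$ to $q(T(\pi,\varepsilon)-r_{\alpha,\xi,\zeta})$. The
last three contribute $\sigma(v_1-\alpha)$, $\eta\xi-\mu(k,\eta)+2\delta$ and
$-\delta-\varepsilon\zeta$, respectively. Hence
\begin{equation}\label{e:key}
q\big(T(\pi,\varepsilon)-r_{\alpha,\xi,\zeta}\big)
=\big(q(k-r)+\eta\xi-\mu(k,\eta)\big)+\sigma(y_1-\alpha)+\delta-\varepsilon\zeta.
\end{equation}
In particular, by the definition of $\mu$,
\begin{equation}\label{e:old}
q\big(T(\pi,\varepsilon)-\widehat m\big)\geq\delta>0
\qquad\text{for all }m\in M,\ \pi\in\Pi,\ \varepsilon>0.
\end{equation}

Let $\pi_i=(k_i,\eta_i,\delta_i,\sigma_i)$, $i\in\NN$, be a sequence in which
every element of $\Pi$ occurs infinitely often. We choose
$\varepsilon_i\in\left]0,1/i\right[$ recursively so that the points
$T_i=T(\pi_i,\varepsilon_i)$ satisfy
\begin{equation}\label{e:new}
q(T_i-T_l)>0\qquad\text{for all }l<i.
\end{equation}
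This is possible because the last coordinate contributes
\[
\Big(\frac{\delta_i}{\varepsilon_i}-\frac{\delta_l}{\varepsilon_l}\Big)
(\varepsilon_l-\varepsilon_i)
\]
to $q(T_i-T_l)$. This term tends to $+\infty$ as $\varepsilon_i\downarrow0$,
and the other coordinates do not depend on $\varepsilon_i$. Now set
\[
M'=\{\widehat m\mid m\in M\}\cup\{T_i\mid i\in\NN\}.
\]
By \eqref{e:old} and \eqref{e:new}, $M'$ is admissible. Property (a) is clear,
and (c) follows by taking $u_1\in\ZZ$ and $\sigma=0$.

To prove (b), fix $r=(x,y)\notin M$ and $\alpha,\xi,\zeta\in\RR$. By
\eqref{e:sep} and the continuity of $\mu$, there are a rational point $k=(u,v)$
and positive rationals $\eta,\delta$ such that
\[
q(k-r)+\eta\xi-\mu(k,\eta)+\delta<0.
\]
The set $u_1+\ZZ$ contains numbers of both signs, so we can choose $\sigma$ in
it with $\sigma(y_1-\alpha)\leq0$. Infinitely many $i$ satisfy
$\pi_i=(k,\eta,\delta,\sigma)$, and $\varepsilon_i\to0$. For large such $i$,
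\eqref{e:key} gives $q(T_i-r_{\alpha,\xi,\zeta})<0$. This proves the claim.

\medskip\noindent\emph{Step 2.}
Put $n_j=3j+1$. Starting from $M_0=\{(0,0)\}\subseteq E_1$, define admissible
sets $M_{j+1}=M_j'\subseteq E_{n_{j+1}}$ by Step~1. The map
$m\mapsto\widehat m$ only appends coordinates, and it appends zeros to the
second component. Applying it repeatedly to $m\in M_j$ therefore determines a
point $m^\infty\in\omega\times\varphi$, whose second component is supported in
$\{1,\ldots,n_j\}$. Define $A$ by
\[
\gra A=\{m^\infty\mid j\geq0,\ m\in M_j\}.
\]
This set is countable. Any two distinct points of it can be written as
$m^\infty$ and $s^\infty$ with $m\neq s$ in the same $M_j$, and then
$q(m^\infty-s^\infty)=q(m-s)>0$. Thus $\gra A$ is strictly monotone. The two
assertions about $\dom A$ follow from admissibility and (c).

\medskip\noindent\emph{Step 3.}
Let $p=(x,y)\in\omega\times\varphi$ be monotonically related to $\gra A$. Let
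$r_j\in E_{n_j}$ consist of the first $n_j$ coordinates of $x$ and of $y$.
Choose $j_0$ such that $y$ is supported in $\{1,\ldots,n_{j_0}\}$, and let
$j\geq j_0$. Then $r_{j+1}$ is a lift of $r_j$, and
\[
q(r_{j+1}-m)=q(p-m^\infty)\geq0\qquad\text{for all }m\in M_{j+1}.
\]
By (b), $r_j\in M_j$. This holds for every $j\geq j_0$, so $r_{j+1}$ and
$\widehat{r_j}$ both belong to $M_{j+1}$. They have the same second component,
and strict monotonicity forces them to be equal. Hence
$p=(r_{j_0})^\infty\in\gra A$, and $A$ is maximally monotone.
\end{proof}

A gap in the domain produces nonmaximal sums. The two choices of a second
operator below are those of Yang \cite{Yang} and Bo\c{t} \cite{Bot},
respectively.

\begin{theorem}\label{t:fail}
Suppose that $X$ has a closed subspace or a quotient isomorphic to $\omega$ or
to $\varphi$. Then there are a maximally monotone operator $A\colon X\To X^*$
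and a functional $e^*\in X^*$ such that the following hold.
\begin{enumerate}
\item[\rm(i)] $\{\scal{x}{e^*}\mid x\in\dom A\}=\ZZ$. In particular,
$\overline{\dom A}$ is not convex.
\item[\rm(ii)] The operator $B\colon x\mapsto\scal{x}{e^*}e^*$ is maximally
monotone and has full domain, but $A+B$ is not maximally monotone.
\item[\rm(iii)] For $H=\{x\mid\scal{x}{e^*}\leq\frac12\}$, the operator $N_H$
is maximally monotone and $\dom A\cap\inte H\neq\varnothing$, but $A+N_H$ is
not maximally monotone.
\end{enumerate}
\end{theorem}

\begin{proof}
On $\omega$, Theorem~\ref{t:omega} gives (i), with $e^*$ the first coordinate
functional. The map
\[
(x,y)\mapsto\big((x_1,y_2,y_3,\ldots),\,(y_1,x_2,x_3,\ldots)\big)
\]
is a linear bijection of $\omega\times\varphi$ onto $\varphi\times\omega$ that
preserves $q$. It therefore gives (i) on $\varphi$. We obtain (i) on $X$ from
Lemma~\ref{l:transfer}, by extending $e^*$ to $X$ or composing it with the
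quotient map. Lemma~\ref{l:transfer}(ii), applied to $e^*\colon X\to\RR$, also
shows that $B$ and $N_H$ are maximally monotone.

Choose $m_0,m_1\in\gra A$ at whose first components $e^*$ takes the values $0$
and $1$. Multiplying $A$ by a positive constant, we arrange that
$q(m_0-m_1)\leq1$. Let $(z,z^*)=\frac12(m_0+m_1)$. For every
$m=(x,x^*)\in\gra A$,
\begin{align*}
&\scal{z-x}{(z^*+Bz)-(x^*+Bx)}\\
&\qquad=\tfrac12q(m_0-m)+\tfrac12q(m_1-m)-\tfrac14q(m_0-m_1)
+\big(\tfrac12-\scal{x}{e^*}\big)^2\geq0,
\end{align*}
since $\scal{x}{e^*}$ is an integer. Thus $(z,z^*+Bz)$ is monotonically related
to $\gra(A+B)$, although $z\notin\dom A$. This proves (ii).

Finally, $\dom A$ meets both $\inte H$ and $X\setminus H$, and it misses the
boundary of $H$. Hence $\gra(A+N_H)$ is a proper subset of $\gra A$, which
proves (iii).
\end{proof}

\begin{corollary}\label{c:char}
Let $X$ be a barrelled, sequentially complete space with an $\NN^\NN$-base; for
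instance, let $X$ be a Fr\'echet space. If $X$ is not normable, then the
conclusions of Theorem~\ref{t:fail} hold in $X$. Consequently, the sum theorem
holds in a reflexive space with an $\NN^\NN$-base if and only if the space is
normable.
\end{corollary}

\begin{proof}
Suppose that $X$ is not normable. If $X$ is metrizable, then it is a Fr\'echet
space, and Fact~\ref{f:Eid} gives a quotient isomorphic to $\omega$. Otherwise
Fact~\ref{f:CKS} gives a closed subspace isomorphic to $\varphi$. In both cases
Theorem~\ref{t:fail} applies.

Reflexive spaces are barrelled and sequentially complete, so this proves the
``only if'' part. A normable reflexive space is a reflexive Banach space, where
the sum theorem holds by \cite[Theorem~1]{Rock}.
\end{proof}

In barrelled bornological spaces, the first operator of a counterexample cannot
be linear. The proof uses a technique of Yao \cite{Yao}, also used in
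\cite{BY}: one tests $B$ on a segment $[0,a]$, where $a\in\dom A$ is close to
the point under consideration. Its division into two steps follows Voisei
\cite{Voisei08}.

\begin{theorem}\label{t:linear}
Let $X$ be barrelled and bornological. Let $A,B\colon X\To X^*$ be maximally
monotone operators satisfying \eqref{e:CQ}, and assume that $A$ is a linear
relation. Then $A+B$ is maximally monotone.
\end{theorem}

\begin{proof}
The graph of $A$ is invariant under translation by its own points. We may
therefore translate $\gra B$ so that $(0,0)\in\gra B$ and $0\in\inte\dom B$.
Let $G=\gra(A+B)$, and let $F$ be its Fitzpatrick function \cite{Fitz}, that
is, the convex function
\[
F(p)=\sup_{m\in G}\big([p,m]-q(m)\big)=q(p)-\inf_{m\in G}q(p-m).
\]

\noindent\emph{Step 1: $F\geq q$.}
Suppose instead that $p=(z,z^*)$ and $\lambda>0$ satisfy
\begin{equation}\label{e:lambda}
q(p-m)\geq\lambda\qquad\text{for all }m\in G.
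\end{equation}
If $u^*\in X^*$ vanishes on $\dom A$, then $(0,u^*)$ is monotonically related
to $\gra A$. It thus belongs to $\gra A$, and hence to $G$. By
\eqref{e:lambda}, $\scal{z}{z^*-u^*}\geq\lambda$ for all such $u^*$. These
functionals form a subspace, so they all vanish at $z$. Therefore
$z\in\overline{\dom A}$.

Take $V$ and $\gamma$ for $z$ from Lemma~\ref{l:nbhd}, and shrink $V$ so that
$|z^*|\leq1$ on $V$. Put $c=|\scal{z}{z^*}|+1$, and fix
$\varepsilon\in\left]0,1\right]$. Lemma~\ref{l:approx}, applied to
$\varepsilon V$, gives $(a,a^*)\in\gra A$ and $w\in V$ with
\[
a=z+\varepsilon w,\qquad\scal{a-z}{a^*}<\varepsilon.
\]
Note that $|\scal{a}{z^*}|\leq c$. By Lemma~\ref{l:line}, there are $t\in[0,1]$
and $y^*\in B(ta)$ such that $u=\scal{a}{y^*}$ equals $(1-t)/\varepsilon$. In
particular, $u\geq0$ and
\begin{equation}\label{e:diff}
z-ta=\varepsilon(ua-w).
\end{equation}

Choose $w^*$ as in \eqref{e:nbhd}, so that $|\scal{a}{w^*}|\leq\gamma+3$.
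Applying \eqref{e:CB} to $(ta,y^*,tu)$ and $(w,w^*,1)$ gives
\begin{equation}\label{e:estB}
\scal{w}{y^*}\leq tu+1-t\scal{a}{w^*}\leq u+\gamma+4.
\end{equation}
Since $\scal{a}{a^*}\geq0$, we also have
\begin{equation}\label{e:estA}
-\scal{z-ta}{ta^*}=t\scal{a-z}{a^*}-t(1-t)\scal{a}{a^*}\leq\varepsilon.
\end{equation}
The point $(ta,ta^*+y^*)$ lies in $G$ because $A$ is linear. Combining
\eqref{e:lambda}--\eqref{e:estA}, we obtain
\begin{align*}
\lambda&\leq\varepsilon\scal{ua-w}{z^*-y^*}+\varepsilon\\
&\leq\varepsilon\big((c+1)u-u^2+\gamma+6\big)
\leq\varepsilon\big(\tfrac14(c+1)^2+\gamma+6\big).
\end{align*}
The constants $c$ and $\gamma$ do not depend on $\varepsilon$, so this is false
for small $\varepsilon$.

\medskip\noindent\emph{Step 2: maximality.}
Let $p=(z,z^*)$ be monotonically related to $G$, so that $F(p)\leq q(p)$. If
$F(r)$ is finite and $\theta\in\left]0,1\right]$, then Step~1 and convexity
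give
\[
q(p+\theta(r-p))\leq(1-\theta)q(p)+\theta F(r).
\]
Subtract $q(p)$, divide by $\theta$, and let $\theta\downarrow0$. The result is
\begin{equation}\label{e:subgrad}
[p,r]-q(p)\leq F(r).
\end{equation}
If $(a,a^*)\in\gra A$ and $(a,b^*,\tau)\in C_B$, then the monotonicity of $A$
and \eqref{e:CB} imply that
\begin{equation}\label{e:Fbound}
F(a,a^*+b^*)\leq\scal{a}{a^*}+\tau.
\end{equation}

For $w\in X$, let $g(w)$ be the infimum of
\[
\scal{a}{a^*}+\tau-\scal{z}{a^*+b^*}-\scal{a}{z^*}+\scal{z}{z^*}
\]
over all $(a,a^*)\in\gra A$ and $(a+w,b^*,\tau)\in C_B$. The function $g$ is
convex because $q$ is convex on $\gra A$. By \eqref{e:subgrad} and
\eqref{e:Fbound}, $g(0)\geq0$. Taking $(a,a^*)=(0,0)$ and using
Lemma~\ref{l:nbhd}, we see that $g$ is bounded above near $0$.
Fact~\ref{f:HB} now gives $y^*\in X^*$ with $y^*\leq g$.

For $(a,a^*)\in\gra A$ and $(b,b^*)\in\gra B$, use this inequality at $w=b-a$,
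with $\tau=\scal{b}{b^*}$. After rearrangement it reads
\[
\scal{z-a}{z^*-y^*-a^*}+\scal{z-b}{y^*-b^*}\geq0.
\]
Thus the infimum of the first term over $\gra A$ and the infimum of the second
term over $\gra B$ have a nonnegative sum. Neither infimum is positive, since
$A$ and $B$ are maximally monotone. Both are therefore zero, and maximality
gives $z^*-y^*\in Az$ and $y^*\in Bz$. Hence $p\in G$.
\end{proof}

\begin{remark}
The roles of the two operators in Theorem~\ref{t:linear} cannot be exchanged.
In Theorem~\ref{t:fail}(ii), the operator $B$ is linear, continuous and
everywhere defined.
\end{remark}

\subsection{Examples and comments}

\begin{example}\label{ex:Schwartz}
Let $X=\mathcal S(\RR)$ be the Schwartz space. By Borel's theorem and the open
mapping theorem, $Q\psi=(\psi^{(n-1)}(0))_{n\in\NN}$ defines a continuous open
surjection of $X$ onto $\omega$. Pull back the operator of
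Theorem~\ref{t:omega} along $Q$. This gives a maximally monotone operator
$A\colon\mathcal S(\RR)\To\mathcal S'(\RR)$ whose values are distributions
supported at the origin, and $\psi(0)\in\ZZ$ for every $\psi\in\dom A$. With
$\delta_0$ the Dirac measure, the operator
$\psi\mapsto A\psi+\lambda\psi(0)\delta_0$ is not maximally monotone for any
sufficiently large $\lambda$.
\end{example}

\begin{example}\label{ex:spaces}
If $(V_n)$ is a decreasing base of absolutely convex neighbourhoods of $0$ in a
metrizable space, then $U_\alpha=V_{\alpha(1)}$ is an $\NN^\NN$-base. The
polars of the bounded sets $\bigcap_n\alpha(n)V_n$ form an $\NN^\NN$-base of
the strong dual.

Now let $\Omega\subseteq\RR^d$ be open and nonempty, with a compact exhaustion
$(K_n)$. Let $(V_{n,k})_k$ be a decreasing base at $0$ in the space of test
functions supported in $K_n$. The absolutely convex hulls of
$\bigcup_nV_{n,\alpha(n)}$ form an $\NN^\NN$-base of $\mathcal D(\Omega)$. The
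polars of the sets
\[
\{\psi\in\mathcal D(\Omega)\mid\supp\psi\subseteq K_{\alpha(1)},\
\|\psi\|_{C^n}\leq\alpha(n+1)\text{ for all }n\in\NN\}
\]
form one of $\mathcal D'(\Omega)$.

The spaces $C^\infty(\Omega)$, $\mathcal S(\RR^d)$, $\mathcal D(\Omega)$ and
their strong duals are reflexive, bornological and not normable. In each of
them the sum theorem fails by Corollary~\ref{c:char}, while
Theorem~\ref{t:linear} applies.
\end{example}

\begin{remark}
We compare these results with the closest earlier ones.
\begin{itemize}
\item The counterexamples of Yang \cite{Yang} and Bo\c{t} \cite{Bot} couple a
triangular linear map on $\ell^1$ with a curve. By Lemma~\ref{l:transfer}, they
can be carried to certain reflexive spaces, such as the Fr\'echet--Montel space
with quotient $\ell^1$ in \cite[\S31.5]{Kothe}. They cannot be carried in this
way to $\omega$ or to the six spaces in Example~\ref{ex:spaces}, and neither
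can any other Banach space counterexample. Indeed, these spaces are nuclear,
nuclearity passes to subspaces and quotients, and a normable nuclear space is
finite-dimensional.

\item Klee \cite{Klee} found a closed convex subset of $\omega$ without support
points. Br{\o}ndsted and Rockafellar \cite{BR} constructed a proper lower
semicontinuous convex function on a Fr\'echet space with empty subdifferential.
These examples show that a normal cone operator or a subdifferential need not
be maximally monotone. In Theorem~\ref{t:fail} both operators are maximally
monotone, and maximality is lost only in the sum.

\item For Banach spaces, Theorem~\ref{t:linear} is due to Borwein and Yao
\cite{BY}. Their proof uses the local boundedness of $B$ on $\inte\dom B$,
which can fail in our setting. For example, on the barrelled bornological space
$\omega\times\varphi$, the skew operator $(x,y)\mapsto(y,-x)$ is unbounded on
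every neighbourhood of $0$. Lemma~\ref{l:nbhd} replaces local boundedness by
two scalar estimates.
\end{itemize}
\end{remark}

Our arguments do not cover all reflexive spaces. By Corollary~\ref{c:char}, a
space that answers the following question positively has no $\NN^\NN$-base.

\begin{problem}
Is there a non-normable reflexive locally convex space in which the sum theorem
holds?
\end{problem}

\end{document}
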